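\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Del}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Simply connected, canonically embedded surfaces\\ with constant periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use bidouble covers of the del Pezzo surface of degree $6$ to construct non-isotrivial families of simply connected minimal surfaces of general type along which the period map is constant, although the canonical system embeds the canonical model. The geometric genus is unbounded. Thus the local and infinitesimal Torelli theorems fail for simply connected canonically embedded surfaces. The canonical models have ordinary double points.
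\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A curve of genus at least $3$ satisfies the infinitesimal Torelli theorem exactly when its canonical map is an embedding. For a smooth projective surface $S$, the infinitesimal Torelli theorem is the statement that the differential of the period map
\begin{equation}\label{eqn!torelli}
H^1(S,T_S)\longrightarrow\mathrm{Hom}\big(H^{2,0}(S),H^{1,1}(S)\big)
\end{equation}
is injective. It fails for certain surfaces of general type with $p_g=1$ \cite{Ky,C80,To}, some of which are simply connected. These surfaces have a single canonical curve, and it is an old problem to decide whether the theorem is restored by assuming that the canonical system is large enough; see \cite{C84,BC}.

Bauer and Catanese \cite{BC} found surfaces whose period map has positive-dimensional fibres, and whose canonical map is a birational morphism and a local embedding away from finitely many points. Garra and Zucconi \cite{GZ} then found surfaces with very ample canonical bundle for which \eqref{eqn!torelli} has a kernel. In both cases the fundamental group is infinite: the first surfaces are free quotients of products of curves, and the second are irregular. This leaves the following question.
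\begin{quote}
Does the infinitesimal Torelli theorem hold for a simply connected surface which is embedded by its canonical system?
\end{quote}
The canonical map of a minimal surface of general type factors through the canonical model, and we say that the surface is \emph{canonically embedded} if the canonical map embeds this model. In this sense the answer is no. Even the local Torelli theorem fails, because the period map is constant along a whole curve in the moduli space.

\begin{thm}\label{thm!main}
Let $g_1,g_2,g_3\ge2$ be integers. There is a smooth projective family $\cS\to\La$ of minimal surfaces of general type, over a nonempty Zariski open subset $\La$ of $\CC^*$, with
\[p_g=\sum_{i<j}g_ig_j,\qquad K^2=2\sum_{i<j}(2g_i-1)(2g_j-1),\]
which has the following properties.
\begin{enumerate}
\item[(1)] Every fibre $S_\la$ is simply connected.
\item[(2)] The canonical bundle of the canonical model $X_\la$ of $S_\la$ is very ample.
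\item[(3)] The Kodaira--Spencer class of the family is nonzero at every $\la\in\La$.
\item[(4)] The polarised Hodge structure on $H^2(S_\la,\ZZ)$ is locally constant on $\La$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor!main}
The map \eqref{eqn!torelli} is not injective for any $S_\la$. Moreover, for each $(g_1,g_2,g_3)$ there are uncountably many pairwise non-isomorphic surfaces $S_\la$, and all of them have the same polarised integral Hodge structure.
\end{cor}

\begin{rmk}\label{rmk!nodes}
The surface $X_\la$ has $8(g_1+g_2+g_3)$ ordinary double points, so $|K_{S_\la}|$ contracts that many disjoint $(-2)$-curves. We therefore do not settle the narrower form of the question, in which the canonical model is also required to be nonsingular.
\end{rmk}

The surfaces are $(\ZZ/2)^2$-covers of the del Pezzo surface $Y$ of degree $6$, branched along the hexagon of $(-1)$-curves and along fibres of the three conic bundles. The pushforward of the canonical bundle has three summands with sections, and each of these involves only two of the conic bundles. The torus acting on $Y$ can undo a rescaling of the branch fibres of any two conic bundles, but not of all three. Hence there is a modulus which no holomorphic $2$-form detects.

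Branch loci of this shape go back to Burniat \cite{Bur}, and Inoue \cite{In} related Burniat's surfaces to products of three elliptic curves. Covers in which every character involves only two out of three factors also occur in an example of Ein and Lazarsfeld \cite{EL}. The point of our construction is the way in which the hexagon is shared out among the three branch divisors. Burniat assigns each side to a conic bundle for which it is vertical, whereas we assign it to the conic bundle of which it is a section. This choice creates the nodes. It also makes the canonical bundle very ample, and it kills the fundamental group.

In Section \ref{sec!prelim} we recall what we need about bidouble covers. Section \ref{sec!construction} contains the construction and the proof of very ampleness. We compute the fundamental group in Section \ref{sec!pi1}, and in Section \ref{sec!periods} we study the period map and complete the proofs. We work over $\CC$, and $\{i,j,k\}$ always stands for $\{1,2,3\}$.

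\section{Preliminaries}\label{sec!prelim}

The material of this section is standard; see \cite{Pa} and \cite{C99}. Let $Y$ be a nonsingular projective surface, and write $G=(\ZZ/2)^2$.

\subsection{Bidouble covers}

Suppose that $\Del_k=\{\delta_k=0\}$, for $k=1,2,3$, are effective divisors on $Y$ whose sum $\Del$ is reduced with simple normal crossings, and that $L_1,L_2,L_3$ are divisors with
\begin{equation}\label{eqn!building}
2L_k\sim\Del_i+\Del_j,\qquad L_i+L_j\sim L_k+\Del_k.
\end{equation}
The equations
\begin{equation}\label{eqn!cover}
w_k^2=\delta_i\delta_j,\qquad w_iw_j=\delta_kw_k,
\end{equation}
where $w_k$ is the fibre coordinate on $\Oh_Y(L_k)$, define a finite flat $G$-cover $\pi\colon X\to Y$. The group acts on $w_1,w_2,w_3$ through its three nontrivial characters, and
\[\pi_*\Oh_X=\Oh_Y\oplus\bigoplus_k\Oh_Y(-L_k).\]
The open sets $X_k=\pi^{-1}(Y-\Del_k)$ cover $X$. On $X_k$ we can eliminate $w_k=w_iw_j/\delta_k$, and the equations become
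\begin{equation}\label{eqn!local}
w_i^2=\delta_k\delta_j,\qquad w_j^2=\delta_k\delta_i,\qquad\text{with $\delta_k$ a unit.}
\end{equation}
Thus $X$ is nonsingular, except over the points where two components of the same $\Del_i$ cross. Over each such point $X$ has two ordinary double points. In particular $X$ is normal and Gorenstein, and its minimal resolution is crepant.

\subsection{The canonical bundle}

By duality for finite morphisms (cf.~\cite[Proposition 4.1]{Pa}), we have
\begin{equation}\label{eqn!pushforward}
\pi_*\omega_X=\omega_Y\oplus\bigoplus_k\omega_Y(L_k),
\end{equation}
where a local section $\eta$ of $\omega_Y(L_k)$ corresponds to the $2$-form $\pi^*\eta/w_k$. The ramification formula gives
\begin{equation}\label{eqn!bicanonical}
2K_X\sim\pi^*(2K_Y+\Del).
\end{equation}

\begin{lemma}\label{lem!generators}
Let $y\in Y-\Del_k$. Trivialise all line bundles near $y$, and let $\eta$ generate $\omega_Y$ there. Then $\Omega=\pi^*\eta/w_k$ generates $\omega_X$ along $\pi^{-1}(y)$. Up to units of $\Oh_Y$, the summands $\omega_Y(L_k)$, $\omega_Y(L_i)$, $\omega_Y(L_j)$ of \eqref{eqn!pushforward} have local generators $\Omega$, $w_j\Omega$, $w_i\Omega$ respectively.
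\end{lemma}

\begin{proof}
Adjunction for the complete intersection \eqref{eqn!local} shows that $\pi^*\eta/(w_iw_j)=\Omega/\delta_k$ generates $\omega_X$. By \eqref{eqn!cover}, we have $\pi^*\eta/w_i=(w_j/\delta_k)\Omega$, and similarly with $i$ and $j$ exchanged.
\end{proof}

\section{The surfaces and their canonical maps}\label{sec!construction}

\subsection{The del Pezzo surface of degree $6$}

Let $(s_k:t_k)$ be coordinates on the $k$th factor of $(\PP^1)^3$, put $x_k=s_k/t_k$, and let
\[Y=\{s_1s_2s_3=t_1t_2t_3\}\subset(\PP^1)^3.\]
This is the toric del Pezzo surface of degree $6$, with open torus $\{x_1x_2x_3=1\}$. Write $F_k$ for the class of a fibre of the conic bundle $x_k\colon Y\to\PP^1$. Then
\[F_k^2=0,\qquad F_i\cdot F_j=1,\qquad K_Y=-F_1-F_2-F_3.\]
The toric boundary is the hexagon formed by the $(-1)$-curves $E_{ij}=\{s_i=t_j=0\}$, where $E_{ij}$ meets $E_{ik}$ and $E_{kj}$. The conic bundle $x_k$ has two singular fibres,
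\begin{equation}\label{eqn!fibres}
x_k^*(0)=E_{ki}+E_{kj},\qquad x_k^*(\infty)=E_{ik}+E_{jk},
\end{equation}
and the remaining sides $E_{ij}$, $E_{ji}$ are disjoint sections. We put
\[\Sigma_k=E_{ij}+E_{ji}\sim F_i+F_j-F_k,\]
where the linear equivalence follows from \eqref{eqn!fibres}. The morphism
\[p_k=(x_i,x_j)\colon Y\to\PP^1\times\PP^1\]
is the blow up of the points $(0,\infty)$ and $(\infty,0)$, and its exceptional divisor is $\Sigma_k$.

By \eqref{eqn!fibres}, the divisor of $s_kt_k$ is $\Sigma_i+\Sigma_j$. We may therefore choose equations $\sigma_k$ for the $\Sigma_k$, scaled so that
\begin{equation}\label{eqn!sigma}
\sigma_i\sigma_j=s_kt_k\qquad\text{for all }k.
\end{equation}

\subsection{The branch divisor}

Fix integers $g_k\ge2$ and subsets $A_k\subset\CC^*$ with $2g_k$ elements. Let $P_k(s,t)=\prod_{a\in A_k}(s-at)$, and define
\[\La=\CC^*-\{a_1a_2a_3:a_k\in A_k\}.\]
For $\la\in\La$ we write $(\la_1,\la_2,\la_3)=(1,1,\la)$, and set
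\begin{equation}\label{eqn!data}
\delta_k=\la_k\,\sigma_k\,P_k(\la_ks_k,t_k),\qquad L_k=g_iF_i+g_jF_j+F_k.
\end{equation}
Thus $\Del_k$ consists of the $2g_k$ nonsingular fibres $\{\la_kx_k=a\}$ for $a\in A_k$, together with the two sections $E_{ij}$ and $E_{ji}$. Only $\Del_3$ depends on $\la$.

\begin{lemma}\label{lem!data}
For every $\la\in\La$, the divisor $\Del$ is reduced with simple normal crossings, the relations \eqref{eqn!building} hold, and
\begin{equation}\label{eqn!adjoint}
K_Y+L_k=(g_i-1)F_i+(g_j-1)F_j.
\end{equation}
\end{lemma}

\begin{proof}
On the torus, any two of $x_1,x_2,x_3$ are coordinates, so fibres of different conic bundles are transversal. Three branch fibres have a common point only if $\la=a_1a_2a_3$ with $a_k\in A_k$, which we have excluded. A nonsingular fibre of $x_k$ meets the hexagon only in the two sections, transversally and away from the corners. This proves the first assertion. The others follow by substituting $\Del_k\sim(2g_k-1)F_k+F_i+F_j$ and the definition of $L_k$.
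\end{proof}

\begin{dfn}
Let $X_\la\to Y$ be the bidouble cover \eqref{eqn!cover} given by \eqref{eqn!data}, and let $S_\la$ be its minimal resolution.
\end{dfn}

The surface $X_\la$ is connected, because no $-L_k$ is effective. Each $\Del_k$ has $4g_k$ nodes, so $X_\la$ has $8(g_1+g_2+g_3)$ ordinary double points and no other singularities.

The same equations define a cover $\cX\to Y\times\La$. Its branch divisor has normal crossings relative to $\La$. Hence near each singular point, $\cX$ is analytically the product of an ordinary double point with a disc in $\La$. Blowing up the singular locus of $\cX$ gives a smooth projective family $\cS\to\La$ with fibres $S_\la$, on which $G$ acts.

\begin{prop}\label{prop!invariants}
The surface $S_\la$ is minimal of general type, with canonical model $X_\la$, and its invariants are those stated in Theorem \ref{thm!main}.
\end{prop}

\begin{proof}
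The divisor $2K_Y+\Del\sim\sum_k(2g_k-1)F_k$ is ample. By \eqref{eqn!bicanonical}, $K_{X_\la}$ is ample and
\[K_{X_\la}^2=(2K_Y+\Del)^2=2\sum_{i<j}(2g_i-1)(2g_j-1).\]
By \eqref{eqn!pushforward} and \eqref{eqn!adjoint}, we have
\begin{equation}\label{eqn!sections}
H^0(\omega_{X_\la})=V_1\oplus V_2\oplus V_3,\qquad V_k=H^0(\omega_Y(L_k))=p_k^*H^0\big(\Oh(g_i-1,g_j-1)\big),
\end{equation}
and $\dim V_k=g_ig_j$. Since $S_\la\to X_\la$ is a crepant resolution, the result follows.
\end{proof}

For example, $g_1=g_2=g_3=2$ gives a surface with $p_g=12$ and $K^2=54$, whose canonical model has $48$ nodes.

\subsection{Very ampleness}

\begin{prop}\label{prop!very-ample}
The canonical bundle of $X=X_\la$ is very ample.
\end{prop}

\begin{proof}
Since $g_i,g_j\ge2$, the bundle $\Oh(g_i-1,g_j-1)$ is very ample on $\PP^1\times\PP^1$. Hence $V_k$ generates $\omega_Y(L_k)$, and it embeds $Y-\Sigma_k$. Because $\Sigma_k$ is contained in $\Del_k$, it embeds $Y-\Del_k$ in particular.

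We first show that the common zero set of the $2$-forms in $V_k$ is exactly $X-X_k$. They have no common zero on $X_k$, by Lemma \ref{lem!generators}. A point $P\notin X_k$ lies in $X_i$ for some $i\ne k$. Applying the lemma on $X_i$, we see that the forms in $V_k$ are divisible by $w_j$ near $P$. But $w_j^2=\delta_i\delta_k$ vanishes at $P$.

Now let $\xi\subset X$ be any subscheme of length two. We must show that $H^0(\omega_X)$ surjects onto $H^0(\omega_X|_\xi)$. Choose $k$ so that $\xi$ meets $X_k$. There are three cases.

\emph{Case 1: $\xi$ is not contained in $X_k$.} Then $\xi=\{P,Q\}$ with $P\notin X_k$ and $Q\in X_k$. Some form in $V_k$ vanishes at $P$ but not at $Q$. Moreover, $P$ lies in some $X_i$, so some form in $V_i$ is nonzero at $P$. These two forms span $H^0(\omega_X|_\xi)$.

\emph{Case 2: $\xi\subset X_k$ and $\pi$ embeds $\xi$.} Then $\pi(\xi)$ is a subscheme of length two of $Y-\Del_k$, so it is separated by $V_k$. By Lemma \ref{lem!generators}, $\omega_X$ is the pullback of $\omega_Y(L_k)$ on $X_k$, and so $V_k$ surjects onto $H^0(\omega_X|_\xi)$.

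\emph{Case 3: $\xi\subset X_k$ and $\pi$ does not embed $\xi$.} Then $\xi$ is contained in a scheme-theoretic fibre of $\pi$. By \eqref{eqn!local}, the $\CC$-algebra $H^0(\Oh_\xi)$ is generated by $w_i$ and $w_j$. It has dimension two, so it is spanned by $1,w_i,w_j$. By Lemma \ref{lem!generators}, the images of $V_k$, $V_j$, $V_i$ in $H^0(\omega_X|_\xi)$ are spanned by $\Omega$, $w_i\Omega$, $w_j\Omega$ respectively, so together they fill the whole space.
\end{proof}

\section{The fundamental group}\label{sec!pi1}

In this section we fix $\la$ and drop it from the notation. Let $U=Y-\Del$, and let $\Phi\colon\pi_1(U)\to G$ be the surjection which describes the \'etale cover $\pi^{-1}(U)\to U$. It sends the meridians of all components of $\Del_k$ to the same involution of $G$.

Let $N$ be the normal subgroup of $\pi_1(U)$ generated by
\begin{enumerate}
\item[(a)] the squares of the meridians of the components of $\Del$;
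\item[(b)] the products $\gamma\gamma'$, where $\gamma$ and $\gamma'$ are the two commuting local meridians at a point where two components of the same $\Del_k$ cross.
\end{enumerate}
Then $N$ is contained in $\ker\Phi$, so $\Phi$ factors through $\Gamma=\pi_1(U)/N$.

\begin{lemma}\label{lem!quotient}
The group $\pi_1(S)$ is a quotient of $\ker(\Gamma\to G)$.
\end{lemma}

\begin{proof}
As $\pi^{-1}(U)$ is a Zariski open subset of the nonsingular surface $S$, its fundamental group $\ker\Phi$ surjects onto $\pi_1(S)$. Take any conjugate in $\pi_1(U)$ of an element of type (a) or (b). It lifts to a loop which is freely homotopic into an arbitrarily small neighbourhood of a point of $X$. The preimage in $S$ of a suitable such neighbourhood is a ball or a tubular neighbourhood of a $(-2)$-curve, and both are simply connected. Hence $N$ maps trivially to $\pi_1(S)$.
\end{proof}

We use the following theorem of Zariski \cite{Z}: if $B\subset\PP^2$ is a reduced curve and $\ell$ is a general line, then $\pi_1(\ell-B)\to\pi_1(\PP^2-B)$ is surjective.

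\begin{lemma}\label{lem!central}
All meridians of all components of $\Del_k$ have the same image $\varepsilon_k$ in $\Gamma$, and $\varepsilon_k$ is central.
\end{lemma}

\begin{proof}
Let $E$ be one of the two sections in $\Del_k$, and let $D$ be one of the fibres in $\Del_k$. Choose small tubular neighbourhoods $T_E$ and $T_D$ adapted to the normal crossing divisor $\Del$, and put $T=T_E\cup T_D$. The intersection $T_E\cap T_D\cap U$ is a product of two punctured discs near the point $E\cap D$. We take our base point there, and write $\gamma_E$, $\gamma_D$ for the two local meridians.

The space $T_E\cap U$ is an oriented punctured disc bundle over an open subset of $E$, so $\gamma_E$ is central in $\pi_1(T_E\cap U)$. Likewise, $\gamma_D$ is central in $\pi_1(T_D\cap U)$. These two groups generate $\pi_1(T\cap U)$ by van Kampen's theorem. By (a) and (b), $\gamma_E$ and $\gamma_D$ have the same image $\varepsilon$ in $\Gamma$. Therefore $\varepsilon$ commutes with the image of $\pi_1(T\cap U)$ in $\Gamma$.

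We claim that this image is the whole of $\Gamma$. Let $\rho\colon Y\to\PP^2$ contract three alternate sides of the hexagon, one of which is $E$. Then $\rho$ identifies $U$ with the complement of a plane curve. The curve $\rho(D)$ is a line, and $\rho^{-1}(\rho(D))=D\cup E$. Since $\rho$ is proper, every line close enough to $\rho(D)$ has its preimage in $T$. The claim follows by applying Zariski's theorem to a general such line.

Thus $\varepsilon$ is central in $\Gamma$. Any two meridians of an irreducible component of $\Del$ are conjugate, so all meridians of $E$ and of $D$ map to $\varepsilon$. This holds for every choice of $E$ and $D$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop!simply-connected}
The surface $S$ is simply connected.
\end{prop}

\begin{proof}
Since $Y$ is simply connected, $\pi_1(U)$ is generated by meridians. By Lemma \ref{lem!central}, $\Gamma$ is abelian and is generated by $\varepsilon_1,\varepsilon_2,\varepsilon_3$, each of which has order at most two. In particular $\Gamma$ is a quotient of $H_1(U,\ZZ)$.

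Every class $C\in H_2(Y,\ZZ)$ gives a relation $\sum_B(C\cdot B)\gamma_B=0$ in $H_1(U,\ZZ)$, where $B$ runs over the components of $\Del$ and $\gamma_B$ is a meridian of $B$. For $C=E_{12}$ we have
\[C\cdot\Del_1=C\cdot\Del_2=1,\qquad C\cdot\Del_3=2g_3-1,\]
so that $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Hence $\Gamma$ has order at most $4$, and the surjection $\Gamma\to G$ is an isomorphism. We conclude by Lemma \ref{lem!quotient}.
\end{proof}

\section{The period map}\label{sec!periods}

\subsection{Three quotients which do not move}

Let $Q_k(s,t)=stP_k(s,t)$. This binary form has $2g_k+2$ distinct roots, so $y^2=Q_k$ defines a hyperelliptic curve $C_k$ of genus $g_k$. Let $Z_k$ be the quotient of $C_i\times C_j$ by the product of the two hyperelliptic involutions. Equivalently, $Z_k$ is the double cover
\[z^2=Q_i(s,t)\,Q_j(s',t')\]
of $\PP^1\times\PP^1$, lying in the total space of $\Oh(g_i+1,g_j+1)$. It does not depend on $\la$.

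Since $Z_k$ is a finite quotient, $H^2(Z_k,\QQ)$ is the invariant part of $H^2(C_i\times C_j,\QQ)$. It is a pure Hodge structure, with
\[H^{2,0}(Z_k)=H^0(\omega_{C_i})\otimes H^0(\omega_{C_j}).\]
This space has dimension $g_ig_j$, and the involution $z\mapsto-z$ acts on it by $-1$.

\begin{lemma}\label{lem!morphism}
There is a morphism $q_k\colon\cS\to Z_k$ whose restriction $q_{k,\la}$ to each fibre $S_\la$ is surjective. It is $G$-equivariant, where $G$ acts on $z$ through the character of $w_k$.
\end{lemma}

\begin{proof}
By \eqref{eqn!sigma}, we have $s_it_is_jt_j=\sigma_k^2\sigma_i\sigma_j$. Together with \eqref{eqn!cover} and \eqref{eqn!data}, this gives the identity
\[(\sigma_kw_k)^2=\sigma_k^2\delta_i\delta_j=Q_i(\la_is_i,t_i)\,Q_j(\la_js_j,t_j)\]
on $\cX$. Moreover, $\Sigma_k+L_k\sim(g_i+1)F_i+(g_j+1)F_j$. Hence
\[(s,t)=(\la_is_i,t_i),\qquad(s',t')=(\la_js_j,t_j),\qquad z=\sigma_kw_k\]
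defines an equivariant morphism $\cX\to Z_k$, which we compose with $\cS\to\cX$. Each $S_\la$ dominates $\PP^1\times\PP^1$, so it maps onto the irreducible surface $Z_k$.
\end{proof}

\begin{prop}\label{prop!constant}
The polarised Hodge structure on $H^2(S_\la,\ZZ)$ is locally constant on $\La$.
\end{prop}

\begin{proof}
Since $q_{k,\la}$ is surjective, $q_{k,\la}^*$ embeds $H^{2,0}(Z_k)$ in $H^{2,0}(S_\la)$. The group $G$ acts on the three images through three different characters, so their sum is direct. Its dimension is $\sum_{i<j}g_ig_j=p_g(S_\la)$, and therefore
\begin{equation}\label{eqn!H20}
H^{2,0}(S_\la)=\bigoplus_kq_{k,\la}^*H^{2,0}(Z_k).
\end{equation}
For $\alpha\in H^2(Z_k,\CC)$, the classes $q_{k,\la}^*\alpha$ are the restrictions of the single class $q_k^*\alpha$ on the total space $\cS$. They thus form a flat section of the local system with fibres $H^2(S_\la,\CC)$. By \eqref{eqn!H20}, the subspace $H^{2,0}(S_\la)$ is spanned by flat sections. The cup product is flat, $H^{0,2}$ is the conjugate of $H^{2,0}$, and $H^{1,1}$ is the orthogonal complement of their sum. Hence the whole Hodge decomposition is flat.
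\end{proof}

\subsection{The Kodaira--Spencer class}

\begin{prop}\label{prop!KS}
The Kodaira--Spencer class of $\cS\to\La$ is nonzero in $H^1(S_\la,T_{S_\la})$ for every $\la\in\La$.
\end{prop}

\begin{proof}
Suppose that it vanishes at $\la$. Then there is a section $\theta$ of $T_{\cS}|_{S_\la}$ which lifts $\partial/\partial\la$. After averaging, we may assume that $\theta$ is $G$-invariant.

Let $Y^\circ=Y-\Sing\Del$. Near a point lying over $Y^\circ\times\{\la\}$, the map $\cS\to Y\times\La$ is either \'etale, or of the form $(u,v,\la)\mapsto(u^2,v,\la)$, where $u^2$ is a local equation of the branch divisor in $Y\times\La$. In the second case, invariance says that $\theta(u)$ is odd in $u$ and $\theta(v)$ is even in $u$. Thus $\theta(u^2)$ and $\theta(v)$ are holomorphic functions of $(u^2,v)$, and $\theta(u^2)$ is divisible by $u^2$.

It follows that $\theta$ descends to a field $\partial/\partial\la+\zeta$ along $Y^\circ\times\{\la\}$, which is tangent to the branch divisor in $Y\times\La$. Here $\zeta$ is a holomorphic vector field on $Y^\circ$, and it extends to $Y$ by Hartogs' theorem.

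The hexagon does not depend on $\la$, so $\zeta$ is tangent to it. The logarithmic tangent bundle of a toric surface is trivialised by the action of the torus, and so in the coordinates $x_1,x_2$ we have
\[\zeta=c_1x_1\frac{\partial}{\partial x_1}+c_2x_2\frac{\partial}{\partial x_2},\qquad c_1,c_2\in\CC.\]
The branch curves $\{x_1=a_1\}$ and $\{x_2=a_2\}$, with $a_1\in A_1$ and $a_2\in A_2$, do not depend on $\la$ either. Tangency to these forces $c_1=c_2=0$. But then $\partial/\partial\la$ is tangent to the branch component $\{\la x_3=a_3\}$, where $a_3\in A_3$. This is false, because $x_3\ne0$ there.
\end{proof}

\subsection{Proofs of Theorem \ref{thm!main} and Corollary \ref{cor!main}}

The family was constructed in Section \ref{sec!construction}, and its invariants are given by Proposition \ref{prop!invariants}. Properties (1)--(4) are Propositions \ref{prop!simply-connected}, \ref{prop!very-ample}, \ref{prop!KS} and \ref{prop!constant} respectively. This proves the theorem.

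By Griffiths \cite{Gr}, the image of the Kodaira--Spencer class under \eqref{eqn!torelli} is the derivative of the period map along $\La$. This derivative vanishes by (4), and the class is nonzero by (3). Hence \eqref{eqn!torelli} is not injective.

The polarised integral Hodge structures of the $S_\la$ are all isomorphic, because $\La$ is connected. If the surfaces themselves were all isomorphic, then the family would be analytically locally trivial by the theorem of Fischer and Grauert \cite{FG}, contradicting (3). So the morphism from the irreducible curve $\La$ to the moduli space of surfaces of general type is not constant. It therefore has finite fibres, which proves the corollary.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BC} I.~Bauer, F.~Catanese, Symmetry and variation of Hodge structures, Asian J. Math. \textbf{8} (2004), 363--390.

\bibitem{Bur} P.~Burniat, Sur les surfaces de genre $P_{12}>1$, Ann. Mat. Pura Appl. (4) \textbf{71} (1966), 1--24.

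\bibitem{C80} F.~Catanese, The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem, Compositio Math. \textbf{41} (1980), 401--414.

\bibitem{C84} F.~Catanese, Infinitesimal Torelli theorems and counterexamples to Torelli problems, in Topics in transcendental algebraic geometry, Ann. of Math. Stud. \textbf{106}, Princeton Univ. Press, 1984, 143--156.

\bibitem{C99} F.~Catanese, Singular bidouble covers and the construction of interesting algebraic surfaces, in Algebraic geometry: Hirzebruch 70, Contemp. Math. \textbf{241}, Amer. Math. Soc., 1999, 97--120.

\bibitem{EL} L.~Ein, R.~Lazarsfeld, Singularities of theta divisors and the birational geometry of irregular varieties, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem{FG} W.~Fischer, H.~Grauert, Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

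\bibitem{GZ} U.~Garra, F.~Zucconi, Very ampleness and the infinitesimal Torelli problem, Math. Z. \textbf{260} (2008), 31--46.

\bibitem{Gr} P.~Griffiths, Periods of integrals on algebraic manifolds, II, Amer. J. Math. \textbf{90} (1968), 805--865.

\bibitem{In} M.~Inoue, Some new surfaces of general type, Tokyo J. Math. \textbf{17} (1994), 295--319.

\bibitem{Ky} V.~I.~Kynev, An example of a simply connected surface of general type for which the local Torelli theorem does not hold, C. R. Acad. Bulgare Sci. \textbf{30} (1977), 323--325.

\bibitem{Pa} R.~Pardini, Abelian covers of algebraic varieties, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem{To} A.~Todorov, A construction of surfaces with $p_g=1$, $q=0$ and $2\le(K^2)\le8$. Counterexamples of the global Torelli theorem, Invent. Math. \textbf{63} (1981), 287--304.

\bibitem{Z} O.~Zariski, On the problem of existence of algebraic functions of two variables possessing a given branch curve, Amer. J. Math. \textbf{51} (1929), 305--328.

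\end{thebibliography}
\end{document}
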